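\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\large\bf
APPROXIMATION OF SUBHARMONIC FUNCTIONS\\ BY MEANS OF THE HILBERT CURVE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Chyzhykov's theorem on the approximation in mean of a subharmonic function in $\CC$ by $\log|f|$ with $f$ entire. The Riesz measure is cut into consecutive unit masses along a space-filling curve. This replaces both Yulmukhametov's partition theorem and the preliminary decomposition of the measure over annuli. The argument also removes the hypothesis of slow variation.
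\end{abstract}

\section{Introduction}

For the basic facts about subharmonic functions we refer to \cite{HK}; the function identically equal to $-\infty$ is excluded. We write $\mu_u=\frac1{2\pi}\Delta u$ for the Riesz measure of $u$, $m$ for area, $\delta_a$ for the unit mass at $a$, and $D_a(r)$ for the open disk with center $a$ and radius $r$. The letter $C$ without an index denotes positive absolute constants, which may change from one occurrence to the next. Put $x^+=\max\{x,0\}$ and
$$
\|g\|_R=\frac1{\pi R^2}\int_{|z|<R}|g(z)|\,dm(z).
$$

The approximation of a general subharmonic function $u$ by $\log|f|$, with $f$ entire, goes back to Azarin \cite{Az}. For functions of finite order, Yulmukhametov \cite{Yu} achieved the error $O(\log|z|)$ off a small exceptional set. Lyubarskii and Malinnikova showed that no growth restriction is needed if the error is averaged over disks, and that the average stays bounded if the Riesz measure has no long gaps.

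\begin{known}[\cite{LM}]\label{thA}
Let $u$ be subharmonic in $\CC$, and let $q>1$. If $\mu_u(\{R<|z|\le qR\})>1$ for all large $R$, then $\|u-\log|f|\|_R=O(1)$ as $R\to\infty$ for some entire function $f$.
\end{known}

Chyzhykov extended this result to longer gaps.

\begin{known}[{\cite[Theorem 1]{Ch}}]\label{thB}
Let $u$ be subharmonic in $\CC$, and let $\psi\colon[1,\infty)\to(1,\infty)$ be slowly varying, with $\liminf_{R\to\infty}\psi(R)>1$. If
\begin{equation}\label{strict}
\mu_u(\{R<|z|\le R\psi(R)\})>1,\qquad R>R_1,
\end{equation}
then there is an entire function $f$ for which
\begin{equation}\label{old}
\int_{|z|<R}\bigl|u-\log|f|\bigr|\,dm=O(R^2\log\psi(R)),\qquad R\to\infty.
\end{equation}
\end{known}

The condition $\liminf\psi>1$ is tacit in \cite{Ch}, where the proof is written for $\psi$ increasing to infinity and the other cases are referred to Theorem~\ref{thA}. Theorem~\ref{th2} below shows that the statement is false without it.

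Our purpose is to give a simple proof of Theorem~\ref{thB}. It yields the following stronger statement, in which $\psi$ need not have any regularity.

\begin{theorem}\label{th1}
Let $u$ be subharmonic in $\CC$, let $\psi\colon[1,\infty)\to(1,\infty)$ be arbitrary, and suppose that, for some $R_1\ge1$,
\begin{equation}\label{hyp}
\mu_u(\{R<|z|\le R\psi(R)\})\ge1,\qquad R>R_1.
\end{equation}
Then there are an entire function $f$ and a constant $C_u$, both depending on $u$ alone, such that
\begin{equation}\label{main}
\int_{|z|<R}\bigl|u-\log|f|\bigr|\,dm\le\pi R^2\bigl(\log\psi(R)+C\bigr)+C_u,\qquad R>R_1.
\end{equation}
In particular, \eqref{old} holds whenever $\liminf_{R\to\infty}\psi(R)>1$.
\end{theorem}

As in \cite{Ch}, a pointwise estimate follows.

\begin{corollary}\label{cor}
Suppose in addition that $\psi$ is slowly varying. For each $\varepsilon>0$ there are $K>0$ and $E\subset\CC$ such that $\limsup_{R\to\infty}R^{-2}m(E\cap D_0(R))<\varepsilon$ and
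$$
\bigl|u(z)-\log|f(z)|\bigr|\le K\bigl(1+\log\psi(|z|)\bigr),\qquad z\notin E.
$$
\end{corollary}

For slowly varying $\psi\to\infty$, the order $R^2\log\psi(R)$ is sharp by \cite[Theorem~2]{Ch}. The term of order $R^2$ in \eqref{main} is also necessary.

\begin{theorem}\label{th2}
Let $\psi$ and $R_1$ be such that some subharmonic function satisfies \eqref{strict}. Then there is a subharmonic function $u$ satisfying \eqref{strict} such that $\|u-\log|f|\|_R\ge1/C$ for every entire $f$ and every $R\ge4$.
\end{theorem}

Thus Theorem~\ref{th1} gives the implication \eqref{strict}$\Rightarrow$\eqref{old} for every $\psi$ for which it is true.

\begin{remark}
The proof in \cite{Ch} follows the scheme of \cite{LM}. The origin is put in general position, and the Riesz measure is split inductively into a part with even mass on certain annuli and a sparse remainder. The first part is subdivided by a version of Yulmukhametov's theorem on partition into rectangles, and the two parts are approximated separately. Here a single partition of a half-line does all this work. The errors add up because the squared diameter of a small piece is at most a constant times the length of its parameter interval.
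\end{remark}

\begin{remark}
From \cite{LM,Ch} we take the logarithmic coordinate and the choice of zeros by matching one or two moments. The use of pieces of mass~$2$ is attributed in \cite{Ch} to A.~F.~Grishin. Bounding a sum of squared distances with a space-filling curve is a classical device; see \cite{St}. Cutting a measure into equal masses along the Hilbert curve is known in numerical integration and statistics \cite{HO,GCW,LWDL}. We have not found it applied to the present problem. No result of these works is used in the proofs below.
\end{remark}

\section{Proof of Theorem \ref{th1}}

\subsection{Partition of the measure}

We need a row of Hilbert curves filling a half-strip. The classical construction is included for completeness.

\begin{lemma}\label{curve}
There is a continuous map $\gamma$ of $[0,\infty)$ onto the half-strip $\{\Re s\ge0,\ 0\le\Im s\le2\pi\}$ such that $|\Re\gamma(t)-t|\le2\pi$ for all $t$, and
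$$
|\gamma(t)-\gamma(t')|\le15\,|t-t'|^{1/2}\quad\text{if }|t-t'|\le2\pi.
$$
\end{lemma}

\begin{proof}
The similarities
$$
S_0(w)=\frac{i\bar w}2,\quad S_1(w)=\frac{w+i}2,\quad
S_2(w)=\frac{w+1+i}2,\quad S_3(w)=1+\frac{i(1-\bar w)}2
$$
map the square $Q=[0,1]+i[0,1]$ onto its four quarters. If $H\colon[0,1]\to Q$ is a path from $0$ to $1$, then so is the path equal to $S_k(H(4t-k))$ on $[k/4,(k+1)/4]$, $0\le k\le3$. This operation is a contraction in the uniform metric; let $H$ be its fixed point. By induction, $H$ maps the $4^n$ intervals $[k4^{-n},(k+1)4^{-n}]$ into the $4^n$ dyadic squares of side $2^{-n}$, one into each. Hence its image is dense and compact, and so equals $Q$.

Extend $H$ by $H(t+1)=H(t)+1$. If $4^{-n-1}<|t-t'|\le4^{-n}$ with $n\ge0$, then $t$ and $t'$ lie in the same interval or in adjacent intervals of generation $n$. Therefore $|H(t)-H(t')|\le2\sqrt2\cdot2^{-n}\le4\sqrt2\,|t-t'|^{1/2}$. Take $\gamma(t)=2\pi H(t/(2\pi))$.
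\end{proof}

Replace $u$ in $D_0(1)$ by the Poisson integral of its boundary values. The result is subharmonic, still satisfies \eqref{hyp}, and differs from $u$ by a function in $L^1(\CC)$, whose norm we take as $C_u$. So we may assume that $\mu=\mu_u$ is carried by $\{|\zeta|\ge1\}$. By \eqref{hyp}, its total mass is infinite.

For $|\zeta|\ge1$ let $\theta(\zeta)$ be the least $t$ with $e^{\gamma(t)}=\zeta$. The sets $\{\theta\le t\}=\exp\gamma([0,t])$ are compact. Hence $\theta$ is a Borel function, and the image $\lambda$ of $\mu$ under $\theta$ is a locally finite measure on $[0,\infty)$ of infinite mass. Put
$$
F(t)=\lambda([0,t]),\qquad t_j=\min\{t\ge0:F(t)\ge j\},\quad j=0,1,\dots
$$
Then $0=t_0\le t_1\le\cdots$ and $t_j\to\infty$. Cut $\lambda$ from left to right into unit masses, splitting atoms where necessary. That is, write $\lambda=\sum_{j\ge1}\lambda_j$, where $\lambda_j$ is the probability measure on $[t_{j-1},t_j]$ with distribution function $\min\{1,(F-j+1)^+\}$.

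Let $\nu_j$ be the image of $\lambda_j$ under $\gamma$. Since $e^{\gamma(\theta(\zeta))}=\zeta$, the map $s\mapsto e^s$ sends $\sum_j\nu_j$ to $\mu$. Moreover,
\begin{equation}\label{support}
\supp\nu_j\subset\gamma([t_{j-1},t_j])\subset\{t_{j-1}-2\pi\le\Re s\le t_j+2\pi\}.
\end{equation}

We shall replace the measures $\nu_j$ by point masses, either singly or in pairs. Each replacement produces an error of the form
$$
U^\sigma(z)=\int\log|z-e^s|\,d\sigma(s),
$$
where $\sigma$ is a compactly supported real measure with $\sigma(\CC)=0$.

\subsection{Approximation of a unit mass}

\begin{lemma}\label{one}
Let $R>0$, and let $\nu$ be a probability measure with compact support in the strip $\alpha\le\Re s-\log R\le\beta$. Put $c=\int s\,d\nu$ and $\sigma=\nu-\delta_c$. Then
$$
\|U^\sigma\|_R\le\min\{4e^{-\alpha},\ 8e^{\beta},\ \beta^++9\}.
$$
\end{lemma}

\begin{proof}
On the circle $|w|=\rho$ the function $\log|1-w|$ is at most $\rho$ and has nonnegative mean. So the mean of its absolute value is at most $2\rho$. Integration in polar coordinates gives, for every $\zeta\ne0$,
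\begin{equation}\label{kernel}
\bigl\|\log|z-\zeta|-\log|\zeta|\bigr\|_R\le\frac{2R}{|\zeta|},\qquad
\bigl\|\log|z-\zeta|-\log|z|\bigr\|_R\le\frac{4|\zeta|}R,
\end{equation}
the norms being taken in $z$. The measure $\sigma$ is carried by the strip, has total variation at most $2$, and annihilates both the constants and $\log|e^s|=\Re s$. Integrating \eqref{kernel}, with $\zeta=e^s$, against $|\sigma|$ gives the first two bounds.

Since $\|\log|z/R|\|_R=1/2$, the inequalities \eqref{kernel} also imply
$$
\bigl\|\log|z-\zeta|-\log\max\{R,|\zeta|\}\bigr\|_R\le9/2.
$$
Thus $U^\sigma$ differs by at most $9$ in norm from the constant $\int(\Re s-\log R)^+d\sigma$. This constant is the difference of two numbers in $[0,\beta^+]$.
\end{proof}

\subsection{Approximation of a pair of unit masses}

\begin{lemma}\label{two}
Let $\nu$ be a positive measure of mass $2$ whose support has diameter at most $d\le1/8$. Define $c$, $b$ and $\sigma$ by
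$$
c=\frac12\int s\,d\nu,\qquad b^2=\frac12\int(s-c)^2\,d\nu,\qquad
\sigma=\nu-\delta_{c+b}-\delta_{c-b}.
$$
Then $\|U^\sigma\|_R\le Cd^2e^{-|\Re c-\log R|}$ for every $R>0$.
\end{lemma}

\begin{proof}
The measure $\sigma$ is carried by the disk $|s-c|\le d$, has total variation at most $4$, and annihilates $1$, $s$ and $s^2$. We may assume $d>0$, since otherwise $\sigma=0$. The identity $U^\sigma(e^cz)=\int\log|z-e^{s-c}|\,d\sigma(s)$ reduces the lemma to the case $c=0$. Note that $|e^s-1|\le2d$ for $|s|\le d$.

If $|z-1|<4d$, then $|z-e^s|<6d$ for $|s|\le d$. Subtracting the constant $\log(6d)$ from the kernel, we get
\begin{equation}\label{near}
\int_{D_1(4d)}|U^\sigma|\,dm\le4\int_{|w|<6d}\log\frac{6d}{|w|}\,dm(w)=72\pi d^2.
\end{equation}
If $|z-1|\ge4d$, then $|z-e^s|\ge|z-1|/2$ for $|s|\le d$. On this disk $\log(e^s-z)$ has a holomorphic branch, whose third derivative in $s$ is $ze^s(e^s+z)/(e^s-z)^3$. As $\sigma$ annihilates its quadratic Taylor polynomial,
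\begin{equation}\label{far}
|U^\sigma(z)|\le Cd^3\,\frac{|z|(1+|z|)}{|z-1|^3},\qquad |z-1|\ge4d.
\end{equation}

By \eqref{near} and \eqref{far}, the integral of $|U^\sigma|$ over $D_1(1/2)$ is at most $Cd^2+Cd^3\int_{4d}^\infty\rho^{-2}d\rho\le Cd^2$. This disk contributes nothing to $\|U^\sigma\|_R$ if $R\le1/2$, and at most $Cd^2R^{-2}$ otherwise. Outside it we have $1+|z|\le5|z-1|$, so \eqref{far} gives $|U^\sigma(z)|\le Cd^3\min\{|z|,1/|z|\}$. Since $\|z\|_R\le R$ and $\|1/z\|_R=2/R$, we conclude that $\|U^\sigma\|_R\le Cd^2\min\{R,1/R\}$.
\end{proof}

\subsection{Approximation of the function $u$}

The intervals $I_k=[t_{2k-2},t_{2k}]$, $k\ge1$, have disjoint interiors. Call $I_k$ \emph{short} if its length $|I_k|$ is at most $120^{-2}$, and \emph{long} otherwise.
\begin{itemize}
\item If $I_k$ is short, apply Lemma~\ref{two} to $\nu_{2k-1}+\nu_{2k}$. By Lemma~\ref{curve} we may take $d=15|I_k|^{1/2}$.
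\item If $I_k$ is long, apply Lemma~\ref{one} to $\nu_{2k-1}$ and to $\nu_{2k}$ separately.
\end{itemize}
In either case we obtain two points $s_{2k-1},s_{2k}$ with real parts at least $t_{2k-2}-2\pi-1$. Hence $a_j=e^{s_j}\to\infty$. Let $\sigma_1,\sigma_2,\dots$ be all the measures $\sigma$ so obtained. The image of $\sum_l\sigma_l$ under $s\mapsto e^s$ is $\mu-\sum_j\delta_{a_j}$. The construction involves neither $\psi$ nor $R$.

Fix $R>R_1$, and put
$$
T=\log R-2\pi,\qquad w_k=\int_{I_k}e^{-|t-T|}\,dt,\qquad\text{so that}\quad\sum_kw_k\le2.
$$

If $I_k$ is short, then by \eqref{support} the center $c$ in Lemma~\ref{two} satisfies $|\Re c-t|\le2\pi+1$ for all $t\in I_k$. Since $d^2=225|I_k|$, that lemma gives $\|U^\sigma\|_R\le Cw_k$.

Let $I_k$ be long and $j\in\{2k-1,2k\}$. By \eqref{support}, Lemma~\ref{one} applies to $\nu_j$ with $\alpha=t_{j-1}-T-4\pi$ and $\beta=t_j-T$. If $T\le t_{j-1}$ or $T\ge t_j$, its first or second bound, respectively, gives
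$$
\|U^\sigma\|_R\le C\max_{t\in I_k}e^{-|t-T|}\le Cw_k.
$$
The last inequality holds because $|I_k|>120^{-2}$.

There remains at most one index $j$, for which $t_{j-1}<T<t_j$. Put $T'=T+4\pi+\log\psi(R)$. Since $|\theta(\zeta)-\log|\zeta||\le2\pi$, the function $\theta$ maps the annulus in \eqref{hyp} into $(T,T']$. Therefore $F(T')\ge F(t_{j-1})+1\ge j$, that is, $t_j\le T'$. The third bound of Lemma~\ref{one} now gives
$$
\|U^\sigma\|_R\le t_j-T+9\le\log\psi(R)+4\pi+9.
$$

Adding these estimates, we obtain
\begin{equation}\label{sum}
\sum_l\|U^{\sigma_l}\|_R\le\log\psi(R)+C,\qquad R>R_1.
\end{equation}
In particular, the series $V=\sum_lU^{\sigma_l}$ converges in $L^1_{\rm loc}(\CC)$, and $\frac1{2\pi}\Delta V=\mu-\sum_j\delta_{a_j}$ in the sense of distributions. By the Weierstrass theorem there is an entire function $g$ whose zeros, counted with multiplicity, are the $a_j$. The function $u-V-\log|g|$ has zero Laplacian, so by Weyl's lemma it equals $\Re h$ almost everywhere for some entire $h$. For $f=ge^h$ we have $u-\log|f|=V$ almost everywhere, and \eqref{sum} proves Theorem~\ref{th1}. \qed

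\begin{proof}[Proof of Corollary \ref{cor}]
Let $E_n$ be the part of the annulus $2^{n-1}\le|z|<2^n$ where the inequality $|u-\log|f||\le\frac K2(1+\log\psi(2^n))$ fails. For large $n$, \eqref{main} and Chebyshev's inequality give $m(E_n)\le C4^n/K$. By slow variation, $1+\log\psi(2^n)\le2(1+\log\psi(|z|))$ on this annulus for large $n$. Take for $E$ the union of these sets $E_n$ and a sufficiently large disk, and choose $K>C/\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

We first show that
$$
\kappa=\inf_g\int_{D_0(1)}\Bigl|\frac12\log|w|-\log|g(w)|\Bigr|\,dm(w)>0,
$$
where $g$ runs over the functions holomorphic in $D_0(1)$. Otherwise $\log|g_n|\to\frac12\log|w|$ in $L^1(D_0(1))$ for some sequence $g_n$. The zero-counting measures of $g_n$ then tend to $\frac12\delta_0$ as distributions. Bound the indicator of $D_0(1/2)$ from above and below by test functions equal to $1$ at the origin. It follows that the number of zeros of $g_n$ in $D_0(1/2)$ tends to $1/2$, which is impossible.

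Take a Riesz measure satisfying \eqref{strict}, and let $\mu_0$ be its image under $\zeta\mapsto|\zeta|$. Then $\mu_0$ is carried by $[0,\infty)$ and also satisfies \eqref{strict}. Every locally finite positive Borel measure in $\CC$ is the Riesz measure of a subharmonic function \cite[Chapter~4]{HK}, so we may choose $u$ with
$$
\mu_u=\mu_0+\frac12\sum_{k\ge1}\delta_{-2^k}.
$$
This function satisfies \eqref{strict}.

Given $R\ge4$, choose $k\ge1$ with $2^{k+1}\le R<2^{k+2}$. The disk $D=D_{-2^k}(2^{k-2})$ lies in $D_0(R)$, and the only mass of $\mu_u$ in $D$ is the atom at its center. Hence
$$
u(-2^k+2^{k-2}w)=\frac12\log|w|+\Re h(w),\qquad |w|<1,
$$
with $h$ holomorphic. For an entire function $f$, apply the definition of $\kappa$ to $g(w)=f(-2^k+2^{k-2}w)e^{-h(w)}$. This gives
$$
\int_{|z|<R}\bigl|u-\log|f|\bigr|\,dm\ge\int_D\bigl|u-\log|f|\bigr|\,dm\ge\kappa\,4^{k-2}\ge\frac{\kappa R^2}{256},
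$$
as required. \qed

\begin{thebibliography}{99}

\bibitem{HK} W. K. Hayman and P. B. Kennedy, \emph{Subharmonic Functions}, Vol.~1, Academic Press, London, 1976.

\bibitem{Az} V. S. Azarin, \emph{On rays of completely regular growth of an entire function}, Math. USSR-Sb. \textbf{8} (1969), 437--450.

\bibitem{Yu} R. S. Yulmukhametov, \emph{Approximation of subharmonic functions}, Anal. Math. \textbf{11} (1985), 257--282.

\bibitem{LM} Yu. Lyubarskii and Eu. Malinnikova, \emph{On approximation of subharmonic functions}, J. Anal. Math. \textbf{83} (2001), 121--149.

\bibitem{Ch} I. Chyzhykov, \emph{Approximation of subharmonic functions}, St. Petersburg Math. J. \textbf{16} (2005), 591--607; arXiv:0807.2052.

\bibitem{St} J. M. Steele, \emph{Probability Theory and Combinatorial Optimization}, SIAM, Philadelphia, 1997.

\bibitem{HO} Z. He and A. B. Owen, \emph{Extensible grids: uniform sampling on a space-filling curve}, arXiv:1406.4549.

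\bibitem{GCW} M. Gerber, N. Chopin and N. Whiteley, \emph{Negative association, ordering and convergence of resampling methods}, arXiv:1707.01845.

\bibitem{LWDL} Y. Li, W. Wang, K. Deng and J. S. Liu, \emph{Stratification and optimal resampling for sequential Monte Carlo}, arXiv:2004.01975.

\end{thebibliography}

\end{document}
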